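# Sending correlated Gaussians over a Gaussian multiple-access channel: exact distortions from a balance inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapidoth and Tinguely asked for the least distortion with which two separate encoders can send correlated Gaussian sources over a Gaussian multiple-access channel. The exact answer was known only at low power, where uncoded transmission is optimal. We give a closed form for the symmetric problem at every power outside an explicit interval of length at most $\frac32(1-\rho)$, where $\rho$ is the source correlation. We also determine the low-distortion part of the distortion region for equal powers, and the exact optimum for any number of users at all sufficiently large powers. The converses resemble the dependence-balance method that Sula, Gastpar and Kramer used for feedback capacity.

## 1. Problem and results

Fix $J\ge2$ and $0<\rho<1$. The source letters are i.i.d. $\mathcal N(0,\Sigma)$ with $\Sigma=(1-\rho)I+\rho\mathbf 1\mathbf 1^T\in\mathbb R^{J\times J}$. Encoder $j$ sees the $j$th component sequence $S_j\in\mathbb R^n$ and sends $X_j=f_j(S_j)\in\mathbb R^n$. The receiver estimates $S=(S_1,\dots,S_J)$ from
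$$Y=X_1+\dots+X_J+Z,\qquad Z\sim\mathcal N(0,I_n)\text{ independent of }S.$$

Powers $P_j$ and distortions $D_j$ are *achievable* if, for every $\varepsilon>0$, some code has $\frac1nE|X_j|^2\le P_j+\varepsilon$ and $\frac1nE|S_j-\hat S_j|^2\le D_j+\varepsilon$ for all $j$. The achievable set is closed, and it is convex by time sharing. For positive powers, the slack in power can be removed by staying silent on a small part of the block.

Let $D_J^*(P)$ be the least common distortion when every user has power $P>0$.

### Previous results

Lapidoth and Tinguely [1] proved that uncoded transmission is optimal for $P\le\rho/(1-\rho^2)$. Above this threshold they proved
$$D_2^*(P)\ge\sqrt{\frac{1-\rho^2}{1+2P(1+\rho)}}.$$
They also gave hybrid analog–digital schemes and showed that $D_2^*(P)\sim\sqrt{(1-\rho)/(2P)}$ as $P\to\infty$. Minero, Lim and Kim [5] generalized these schemes.

Further converses are due to Lapidoth and Wigger [6], Lapidoth, Saeedi Bidokhti and Wigger [7], Yu, Li and Chen [8], and Güler, Gündüz and Yener [9]. The bound of [7] is a dependence-balance bound; in the present setting it recovers the bound of [1]. For more users, conditions for uncoded optimality are given in [10].

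To our knowledge, $D_2^*(P)$ was not known for any $P>\rho/(1-\rho^2)$, and no coded scheme was known to attain $D_J^*(P)$ at finite power.

### New results

Put $\theta=\rho/(1+\rho)$ and define
$$1+2P_{\rm lo}=\frac{\big(1+\sqrt{1+4\theta(1-\rho)}\big)^2}{4(1-\rho)},\qquad 1+2P_{\rm hi}=\frac4{(1+\rho)^2(1-\rho)}.$$

**Theorem 1.** For $P\ge P_{\rm hi}$,
$$\boxed{D_2^*(P)=\sqrt{\frac{1-\rho}{1+2P}}+\frac{\rho(1-\rho)}{2(1+\rho)(1+2P)}}\tag{1}$$
and the right side is a lower bound for every $P$. For $P\le P_{\rm lo}$, uncoded transmission is optimal:
$$D_2^*(P)=\frac{1+P(1-\rho^2)}{1+2P(1+\rho)}.$$
Moreover, $\rho/(1-\rho^2)<P_{\rm lo}<P_{\rm hi}\le P_{\rm lo}+\frac32(1-\rho)$.

| $\rho$ | Previously open | Still open |
|---|---|---|
| 0.2 | $P>0.208$ | $0.283<P<1.236$ |
| 0.5 | $P>0.667$ | $0.812<P<1.278$ |
| 0.9 | $P>4.737$ | $4.963<P<5.040$ |

**Theorem 2.** Let $J=2$, $P_1=P_2=P$ and $0<D_1,D_2\le(1-\rho)/4$. Then $(D_1,D_2)$ is achievable if and only if
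$$1+2P\ \ge\ \min_{\kappa^2<D_1D_2}\ \frac{1-\rho^2}{D_1D_2-\kappa^2}\Big(1-\rho H_{12}-\rho\sqrt{H_{11}H_{22}}\Big),\tag{2}$$
where $K=\begin{pmatrix}D_1&\kappa\\\kappa&D_2\end{pmatrix}$ and $H=\Sigma^{-1}(\Sigma-K)\Sigma^{-1}$.

**Theorem 3.** Let $J\ge3$, $\sigma^2=1-\rho$ and $L=1+(J-1)\rho$. There is $P_0(J,\rho)$ such that, for all $P\ge P_0$,
$$D_J^*(P)=\inf\ \frac1J\left[\frac L{1+L(\beta+Ja^2)}+\frac{(J-1)\sigma^2}{1+\sigma^2\beta}\right].\tag{3}$$
The infimum is over real $a,\alpha$ and $\beta>0$ satisfying $\alpha^2+(\alpha-a)^2/\beta\le P$ and
$$\big(1+L(\beta+Ja^2)\big)(1+\sigma^2\beta)^{J-1}=1+JL\alpha^2+J(\alpha-a)^2/\beta.\tag{4}$$

### Method and credit

Sula, Gastpar and Kramer [2] strengthen a cut-set bound by a constraint on the dependence between the inputs [3]. They form a Lagrangian and prove that Gaussians are extremal by factorization and rotation [4]. Our converses have a similar form, with the common cause $W$ of the sources taking the place of feedback as the supply of dependence.

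Conditioning on $W$ is used in [6–9] and goes back to [11, 12]. The two information constraints behind our two-user converse occur in the general bound of [8], but the Gaussian evaluation there minimizes them separately. We evaluate them at the same error matrix, as [12] does in source coding, and then construct a matching scheme. This scheme treats the two users differently even when the problem is symmetric.

For two users, maximum entropy suffices, as in the easy range of multipliers in [2]. For $J\ge3$ we need a known extremal inequality, which we reprove by factorization and rotation.

## 2. The balance inequality

Logarithms are natural. For $Y\in\mathbb R^n$, write $\mathsf N(Y|W)=e^{2h(Y|W)/n}/(2\pi e)$, and similarly $\mathsf N(Y)$. Let $Y_\tau=\sum_jX_j+\sqrt\tau Z$.

**Lemma 1.** Suppose that $S_1,\dots,S_J$ are independent given $W$, and that $Z$ is independent of $(S,W)$. A code with powers at most $P_j$ satisfies
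$$\mathsf N(Y_\tau)+(J-1)\,\mathsf N(Y_\tau|W)\le J\Big(\tau+\sum_jP_j\Big).\tag{5}$$

*Proof.* Let $M_j=E[X_j|W]$ and $B=\frac1n\sum_jE|X_j-M_j|^2$. Conditional independence and maximum entropy give $\mathsf N(Y_\tau|W)\le\tau+B$. They also give
$$\mathsf N(Y_\tau)\le\tau+B+\tfrac1nE\Big|\sum_jM_j\Big|^2\le\tau+B+J\Big(\sum_jP_j-B\Big).$$
Add $J-1$ times the first inequality to the second. ∎

Since $\mathsf N(Y_\tau|W)=\mathsf N(Y_\tau)e^{-2I(W;Y_\tau)/n}$, any gain from dependent inputs must be paid for by conveying information about $W$.

The *error matrix* of a code is
$$K_{jk}=\tfrac1nE\big\langle S_j-E[S_j|Y],\,S_k-E[S_k|Y]\big\rangle .$$
It satisfies $K\preceq\Sigma$. Throughout, $A=\det\Sigma/\det K$.

**Lemma 2.** Let $O,O'$ be formed letter by letter as linear functions of $S$ plus i.i.d. Gaussian noise independent of $(S,Y)$. Let $\operatorname{Cov}_M(O|O')$ be the one-letter conditional covariance they would have for a Gaussian source with covariance $M$. Then the time-averaged MMSE matrix of $O$ given $(O',Y)$ is at most $\operatorname{Cov}_K(O|O')$. If $\operatorname{Cov}_\Sigma(O|O')$ is nonsingular, then
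$$e^{2I(O;Y|O')/n}\ge\frac{\det\operatorname{Cov}_\Sigma(O|O')}{\det\operatorname{Cov}_K(O|O')}.$$

*Proof.* Subtract the contribution of $E[S|Y]$ from $O$ and $O'$. This replaces $S$ by an error with time-averaged covariance $K$. The best one-letter linear estimator then leaves error covariance $\operatorname{Cov}_K(O|O')$. Maximum entropy and concavity of $\log\det$ give the required upper bound on $h(O|O',Y)$. ∎

In particular, $\mathsf N(Y)=e^{2I(S;Y)/n}\ge A$, so $K\succ0$.

## 3. Hybrid coding

The next lemma is a $J$-user form of the scheme in [1, 5]. We include a short proof using Poisson codebooks [13].

Consider the one-letter Gaussian variables
$$U_j=S_j+N_j,\qquad X_j=a_jS_j+(\alpha_j-a_j)U_j,\qquad Y=\sum_jX_j+Z,$$
where the $N_j\sim\mathcal N(0,1/\beta_j)$ are independent of each other and of $(S,Z)$. Then
$$EX_j^2=\alpha_j^2+\frac{(\alpha_j-a_j)^2}{\beta_j},\qquad K:=\operatorname{Cov}(S|U,Y)=\big(\Sigma^{-1}+\operatorname{diag}\beta+aa^T\big)^{-1}.$$

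**Lemma 3.** Suppose that $\operatorname{Var}Y=\det\Sigma/\det K$, and that $h(U_{\mathcal B}|Y)\ge h(U_{\mathcal B}|S)$ for every proper subset $\mathcal B$ of users. Then the powers $EX_j^2$ and distortions $K_{jj}$ are achievable. If the parameters do not depend on $j$, the second hypothesis follows from the first.

*Proof.* We have
$$\tfrac12\log(\det\Sigma/\det K)=I(S;U,Y)=h(Y)-h(Z)+h(U|Y)-h(U|S).$$
So the first hypothesis says that $h(U|Y)=h(U|S)$. In the exchangeable case, Han's inequality $h(U_{\mathcal B}|Y)\ge\frac{|\mathcal B|}Jh(U|Y)$ gives the second hypothesis.

For each nonempty $\mathcal A$ with complement $\mathcal B$, the hypotheses give
$$h(U_{\mathcal A}|Y,U_{\mathcal B})\le h(U_{\mathcal A}|S).\tag{6}$$
Since $h(U_{\mathcal A}|S)<h(U_{\mathcal A}|U_{\mathcal B})$, this forces $I(U_{\mathcal A};Y|U_{\mathcal B})>0$. Multiplying all inputs by $1+\varepsilon$ strictly increases this Gaussian mutual information. By closedness we may therefore assume that (6) is strict.

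Let $p$ denote the $n$-letter product densities. Give user $j$ an independent Poisson process of points $(u,\gamma)$ on $\mathbb R^n\times\mathbb R_+$ with intensity $p(u)\,du\,d\gamma$. The user selects the point minimizing $\gamma\,p(u)/p(u|S_j)$, calls its first coordinate $U_j$, and sends $X_j$.

By the Poisson mapping theorem, $U_j$ has law $p(\cdot|S_j)$, and the minimum is a unit exponential variable. Thus $(S,U,Y)$ has exactly the product law. Given the sources and the selected points, the remaining points form independent Poisson processes with no larger intensities.

Put $R_j=I(U_j;S_j)+\delta$, using the one-letter information. Among points with $\gamma_j\le e^{nR_j}$, the receiver looks for a unique tuple such that
$$p(u_{\mathcal A}|Y,u_{\mathcal B})\ge e^{n\delta}\prod_{j\in\mathcal A}e^{nR_j}p(u_j)\quad\text{for all }\mathcal A\ne\emptyset.$$
For small $\delta>0$, the selected tuple passes with probability tending to one, by (6) and the law of large numbers. Integrating the displayed inequality over $u_{\mathcal A}$ shows that the expected number of passing tuples that differ from it exactly on $\mathcal A$ is at most $e^{-n\delta}$. Hence $U$ is decoded with vanishing error probability.

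The receiver applies the linear estimator $E[S|U,Y]$ and clips each coordinate to $[-M,M]$. Letting $n\to\infty$ and then $M\to\infty$ gives the claimed performance on average over the codebooks. Each realization is a deterministic code, and the achievable set is closed and convex, so this average is achievable. ∎

## 4. Two users

Call $u\in(0,1)^2$ *admissible* if $u_1u_2=\rho$. For such $u$ we may write $S_j=u_jW+\sqrt{1-u_j^2}\,Z_j'$ with independent standard Gaussians $W,Z_1',Z_2'$.

Put $v=\Sigma^{-1}u$. Then $W$ equals $v^TS$ plus independent noise of variance $\omega=1-v^T\Sigma v$. With $r=\rho/(1-\rho^2)$, direct calculation gives
$$v_j=\frac{u_j(1-u_{3-j}^2)}{1-\rho^2},\qquad\omega=\frac{(1-u_1^2)(1-u_2^2)}{1-\rho^2}\le\frac{1-\rho}{1+\rho},\qquad v_1v_2=r\omega.\tag{7}$$

For $K\succ0$, define
$$H=\Sigma^{-1}(\Sigma-K)\Sigma^{-1},\qquad\eta=u^THu=1-\omega-v^TKv,\qquad T_u(K)=A(1-\eta/2).$$

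### 4.1 Converse

**Proposition 4.** The function $T_u$ is nonincreasing in the semidefinite order. If $(P_1,P_2,D_1,D_2)$ is achievable, there is $K$ with $0\prec K\preceq\Sigma$ and $K_{jj}\le D_j$ such that
$$1+P_1+P_2\ge T_u(K)\quad\text{for every admissible }u.$$

*Proof.* The matrix $\operatorname{Cov}_M(S|W)=(M^{-1}+vv^T/\omega)^{-1}$ increases with $M$. Its determinant is $\omega\det M/(\omega+v^TMv)$. Therefore
$$2T_u(K)=\frac{\det\Sigma}{\det K}+\frac{\det\operatorname{Cov}_\Sigma(S|W)}{\det\operatorname{Cov}_K(S|W)},$$
which proves monotonicity.

For the error matrix of a code, Lemma 2 bounds the two terms by $\mathsf N(Y)$ and $\mathsf N(Y|W)$. Now apply Lemma 1 with $\tau=1$. For a sequence of codes, pass to a convergent subsequence of error matrices. Their determinants stay bounded away from zero because $A\le\mathsf N(Y)$. ∎

### 4.2 A matching scheme

**Proposition 5.** Let $0\prec K\prec\Sigma$, and let $u$ be admissible. Suppose that

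- **(a)** $H_{11}u_1^2=H_{22}u_2^2$;
- **(b)** $(K^{-1})_{12}=v_1v_2/(2-\eta)$;
- **(c)** $\eta\ge\max(u_1^2,u_2^2)$.

Set
$$\Gamma=K^{-1}-\Sigma^{-1},\qquad c=\sqrt{A/\eta},\qquad k=cKv,\qquad\alpha=\Gamma k.$$
Then both roots of $\pi(y)=y^2-y+\Gamma_{12}k_1k_2$ lie in $(0,1)$. Suppose further that

- **(d)** both roots are smaller than $\min(\alpha_1k_1,\alpha_2k_2)$.

Then the distortions $K_{11},K_{22}$ are achievable with equal powers $P$ given by $1+2P=T_u(K)$.

*Proof.* **The roots.** By (b) and (7), $\Gamma_{12}=r\big(1+\frac\omega{2-\eta}\big)$. Using (b) again,
$$(Kv)_1(Kv)_2=v_1v_2\det K+K_{12}\,v^TKv=v_1v_2\det K\,\frac{1+\omega}{2-\eta}.$$
Hence
$$0<4\Gamma_{12}k_1k_2=\frac{4r\rho\,\omega(1+\omega)}{\eta(2-\eta)}\Big(1+\frac\omega{2-\eta}\Big).$$
The right side increases with $\omega$, so we bound it by setting $\omega=(1-\rho)/(1+\rho)$. It is convex in $\eta$, being a sum of two log-convex functions, and (c) gives $\rho\le\eta\le1$. Its values at $\eta=1$ and $\eta=\rho$ are
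$$\frac{16\rho^2}{(1+\rho)^4}\qquad\text{and}\qquad\frac{8z}{(2+z)^2},\quad z=3\rho-\rho^3.$$
Both are at most $1$. So the roots $y_1,y_2$ are real. Their sum is $1$ and their product is positive, so they lie in $(0,1)$.

**The parameters.** Since $\Gamma K\Sigma^{-1}=H$, we have $\alpha=cHu$. Together with (a), this gives
$$\Sigma\alpha+k=cu,\qquad\alpha_ju_j=\frac{c\eta}2,\qquad\alpha_jk_j=\frac{A\,(Kv)_j}{2u_j}.\tag{8}$$

By (d), $k_j\ne0$. Put $a_j=y_j/k_j$ and $\beta_j=\Gamma_{jj}-a_j^2$. Then $a_1a_2=\Gamma_{12}$, so $\Gamma=\operatorname{diag}\beta+aa^T$. Since $a^Tk=1$, we get $\alpha_j=a_j+\beta_jk_j$. Thus $\beta_jk_j^2=\alpha_jk_j-y_j>0$ by (d). These parameters therefore define a scheme of Section 3 with error matrix $K$.

**Power.** By (8), $\rho\alpha_1\alpha_2=A\eta/4$. Multiplying the $j$th row of $\Sigma\alpha+k=cu$ by $\alpha_j$ gives $\alpha_j^2+\rho\alpha_1\alpha_2+\alpha_jk_j=A/2$. Consequently,
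$$EX_j^2=\alpha_j^2+\beta_jk_j^2=\tfrac12T_u(K)-y_j.\tag{9}$$

**Decodability.** From (9),
$$\operatorname{Var}Y=1+EX_1^2+EX_2^2+2\rho\alpha_1\alpha_2=A.$$
Also $\operatorname{Cov}(U_j,Y)=(\Sigma\alpha)_j+k_j=cu_j$. So (c) gives
$$\operatorname{Var}(U_j|Y)=1+\frac1{\beta_j}-\frac{u_j^2}\eta\ge\frac1{\beta_j}=\operatorname{Var}(U_j|S),$$
and Lemma 3 applies.

Exchanging $y_1$ and $y_2$ leaves $K$ unchanged and exchanges the powers in (9). Time sharing equally between the two schemes gives each user power $(T_u(K)-1)/2$. ∎

### 4.3 Proof of Theorem 1

Write $T=1+2P$ and $d=\sqrt{(1-\rho)/T}$. The right side of (1) is $d+\theta d^2/2$.

**Converse.** Take $u=(\sqrt\rho,\sqrt\rho)$, so that $v=u/(1+\rho)$. For the matrix of Proposition 4, let $D_\pm=\frac12(K_{11}+K_{22})\pm K_{12}$. Then
$$2-\eta=\frac{2(1+\theta D_+)}{1+\rho},\qquad T\ge T_u(K)=\frac{(1-\rho)(1+\theta D_+)}{\det K}.\tag{10}$$

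We have $\det K\le D_+D_-$. Also $\nu:=(1-\rho)/D_-\ge1$, because $K\preceq\Sigma$. Hence $T\ge\nu(1/D_++\theta)$, and
$$2D_2^*(P)\ge D_++D_-\ge\varphi(\nu):=\frac\nu{T-\theta\nu}+\frac{1-\rho}\nu.$$
The function $\varphi$ is convex on $(0,T/\theta)$. Its minimum is $2d+\theta d^2$, attained at
$$\nu_*=\frac{1-\rho}{d+\theta d^2}.$$
This proves the lower bound (1). If $\nu_*\le1$, then $\varphi(\nu)\ge\varphi(1)$. The value $\varphi(1)/2$ is the second formula of the theorem, and it is achieved by $X_j=\sqrt P\,S_j$.

**Thresholds.** Put $g=(1-\rho)/(1+\rho)$ and $\xi=\sqrt{(1-\rho)T}$. Then $\nu_*=\xi^2/(\xi+\rho g)$. So $\nu_*\le1$ exactly when $\xi\le\xi_{\rm lo}$, the positive root of $\xi^2=\xi+\rho g$. This is the condition $P\le P_{\rm lo}$.

The power $P_{\rm hi}$ corresponds to $\xi_{\rm hi}=1+g$, and the power $\rho/(1-\rho^2)$ corresponds to $\xi^2=1+\rho g$. Since $1<\xi_{\rm lo}\le1+\rho g$, the three thresholds are ordered as claimed. Finally, $\xi_{\rm lo}=1+\rho g/\xi_{\rm lo}\ge1+\rho g-\rho^2g^2$, so
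$$2(1-\rho)(P_{\rm hi}-P_{\rm lo})=\xi_{\rm hi}^2-\xi_{\rm lo}-\rho g\le g^2(3+2\rho+\rho^2)\le3(1-\rho)^2.$$

**Achievability.** By closedness, assume $P>P_{\rm hi}$. Equivalently, $d<(1-\rho^2)/2$. Then $\nu_*>1$.

Let $K$ have eigenvalue $D_+=d$ along $(1,1)$ and eigenvalue $D_-=d+\theta d^2$ along $(1,-1)$. Then $K\prec\Sigma$, both diagonal entries equal the right side of (1), and $T_u(K)=T$ by (10). We check the conditions of Proposition 5.

Condition (a) holds by symmetry. Both sides of (b) equal $\theta/(2+2\theta d)$. By (10), condition (c) is equivalent to $d\le(1-\rho^2)/2$.

For (d), identity (8) gives $\alpha_jk_j=\nu_*/2>1/2$. The eigenvalues of $\Gamma$ are
$$\Gamma_+=\frac1d-\frac1{1+\rho}>\frac1{1-\rho},\qquad\Gamma_-=\frac{\nu_*-1}{1-\rho}.$$
Using $\alpha_j=\Gamma_+k_j$, we obtain
$$\pi(\alpha_jk_j)=k_j^2(\alpha_j^2-\Gamma_{jj})=\frac{k_j^2(\nu_*-1)}2\Big(\Gamma_+-\frac1{1-\rho}\Big)>0.$$
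The vertex of $\pi$ is at $1/2$, so both roots lie below $\alpha_jk_j$. ∎

### 4.4 Proof of Theorem 2

Let $\Delta=(1-\rho)/4$. Every $K$ in (2) has trace at most $2\Delta$, so $K\prec\Sigma$. We have
$$(1-\rho^2)H_{11}=1-\frac{D_1-2\rho\kappa+\rho^2D_2}{1-\rho^2}\ge1-\frac{\Delta(1+\rho)}{1-\rho}\ge\frac12,$$
and likewise for $H_{22}$. Also $(1-\rho^2)|H_{11}-H_{22}|=|D_1-D_2|\le\Delta$. So the ratio of $H_{11}$ and $H_{22}$, in either order, is at most $(1+\Delta)^2$.

Over positive $u$ with $u_1u_2=\rho$, the form $u^THu$ is minimized by the $u$ satisfying (a). Its minimum is $2\rho(H_{12}+\sqrt{H_{11}H_{22}})$. This minimizer has $|u_j^2-\rho|\le\Delta$, that is,
$$3\Delta\le1-u_j^2\le5\Delta.\tag{11}$$
It is therefore admissible, and the expression minimized in (2) equals $\max_uT_u(K)$. Necessity now follows from Proposition 4, after increasing the diagonal entries of its matrix to $D_1,D_2$.

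For sufficiency, note that this expression is smooth in $\kappa$ and at least $A/2$. It therefore has an interior minimum, and we fix $K$ and $u$ there. The envelope identity gives $d\eta/d\kappa=-2v_1v_2$, so stationarity reads
$$\frac\kappa{\det K}+\frac{v_1v_2}{2-\eta}=0.$$
This is (b). It also gives $-v_1v_2D_1D_2\le\kappa<0$.

For (c), use $Kv=u-\Sigma Hu$ and $(Hu)_j=\eta/(2u_j)$. Together with $\kappa<0$, (7) and (11), these give
$$2u_j^2-\eta(1+u_j^2)=2u_j(Kv)_j\le2\Delta u_jv_j\le\tfrac52\Delta u_j^2\le u_j^2(1-u_j^2).$$
Rearranging gives $\eta\ge u_j^2$.

For (d), note that $v_2\le1$ and $D_2\le1/4$. Hence $(Kv)_1\ge D_1v_1(1-v_2^2D_2)\ge\frac34D_1v_1$. Since $A\ge(1-\rho^2)/(D_1D_2)$, equations (7), (8) and (11) give
$$\alpha_1k_1\ge\frac{3(1-u_2^2)}{8D_2}\ge\frac98>1.$$
The same holds for user 2, so Proposition 5 applies. ∎

## 5. Three or more users

We now apply the balance inequality at a fictitious receiver with more noise. To compare that receiver with the real one, we need a Gaussian extremal inequality.

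### 5.1 Gaussian extremality

The next lemma is a conditional form of Costa's inequality [14]. We prove it by the Lagrangian, factorization and rotation argument of [2, 4].

**Lemma 6.** Let $X\in\mathbb R^n$ have finite second moment, let $U$ be arbitrary, and let $Z$ be standard Gaussian and independent of $(X,U)$. Then
$$s\mapsto\exp\big(\tfrac2nI(X;\sqrt sX+Z|U)\big)$$
is concave on $[0,\infty)$.

*Proof.* Fix $0\le s_0<s_1<s_2$. In this proof, $Y_i$ denotes the observation at signal-to-noise ratio $s_i$. Couple the observations coordinatewise as a degraded chain $X\to Y_2\to Y_1\to Y_0$.

Put $p=\frac2nI(X;Y_1|Y_0,U)$ and $q=\frac2nI(X;Y_2|Y_1,U)$. We must show that
$$q\le\psi(p):=\log\Big(1+\frac{s_2-s_1}{s_1-s_0}(1-e^{-p})\Big).$$
The function $\psi$ is increasing and concave, and scalar Gaussians with constant $U$ give equality. Taking $\lambda=\psi'(p)$, it suffices to show that $q-\lambda p$ is at most its supremum over scalar Gaussians.

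For $\varepsilon>0$, define
$$F(X)=I(X;Y_2|Y_1)-\lambda I(X;Y_1|Y_0)-\varepsilon E|X|^2.$$
Let $F(X|U)$ be the average of $F$ over the conditional laws. For a split $X=(X',X'')$, the chain rule gives
$$I(X;Y_1|Y_0)=I(X';Y_1'|Y_0',Y_0'')+I(X'';Y_1''|Y_0'',Y_1'),$$
$$I(X;Y_2|Y_1)=I(X';Y_2'|Y_1',Y_1'')+I(X'';Y_2''|Y_1'',Y_1')-I(Y_2';Y_2''|Y_1).$$
Replacing $Y_1''$ by its degraded version $Y_0''$ can only increase $I(X';Y_2'|Y_1',Y_1'')$. Therefore
$$F(X)\le F(X'|Y_0'')+F(X''|Y_1')-I(Y_2';Y_2''|Y_1).\tag{12}$$
By induction, $F(X|U)\le nF_*$, where $F_*$ is the supremum of $F$ over scalar laws.

This supremum is attained. Indeed, $F(X)\le\frac12\log(1+s_2EX^2)-\varepsilon EX^2$, so a maximizing sequence has bounded second moments and a weakly convergent subsequence. Under weak convergence with bounded second moments, the entropies $h(\sqrt sX+Z)$ converge [4, Proposition 18]. The second moment is lower semicontinuous.

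Take two independent copies $X_a,X_b$ of a maximizer, and apply (12) to the pair $(X_a\pm X_b)/\sqrt2$. Rotation leaves $F$ equal to $2F_*$, so $I(Y_2';Y_2''|Y_1)=0$.

The conditional density of $Y_2$ given $Y_1$ is proportional to its unconditional density times a positive function of $y_2'$ and a positive function of $y_2''$. Hence $Y_2'$ and $Y_2''$ are independent unconditionally. By the Kac–Bernstein theorem, $\sqrt{s_2}X_a+Z$ is Gaussian. So $X_a$ is Gaussian, possibly constant. Let $\varepsilon\to0$. ∎

### 5.2 Converse

By time sharing over all permutations of the users, we may assume that the code is symmetric, with each power at most $P$. Its error matrix has eigenvalue $D_+$ along $\mathbf 1$ and $D_-$ on $\mathbf 1^\perp$. Thus
$$A=\frac L{D_+}\Big(\frac{\sigma^2}{D_-}\Big)^{J-1},\qquad\mathsf N(Y)=\zeta A\quad\text{for some }\zeta\ge1.$$

Write $S_j=\sqrt\rho\,W+\sigma Z_j'$ and $V=J^{-1/2}\sum_jS_j$. Up to scale, $W$ equals $\sqrt mV+Z'$, where $m=1/\sigma^2-1/L$ and $Z'$ is standard Gaussian and independent of $S$.

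Let $\ell$ be the affine function with
$$\ell(0)=\frac{\sigma^2}{D_-},\qquad\ell(J)=\sigma^2\Big(\frac1{D_+}+m\Big).$$
Both values are at least $1$, since $K\preceq\Sigma$. Define also
$$G(x)=\frac{x-\rho}{Lx-J\rho}=\frac1L+\frac{(J-1)\rho\sigma^2}{L(Lx-J\rho)}.$$
On $[1,\infty)$, the function $G$ is decreasing, convex and at least $1/L$.

**Proposition 7.** Every such code satisfies $J(P+1)\ge A/L$. If $t\in(0,1]$ satisfies
$$J/t\le A\qquad\text{and}\qquad4L\,\ell(1)\,|G'(\ell(t))|\le1,\tag{13}$$
then
$$P\ge Q(t):=\frac1J\Big(A-1+\frac Jt\Big)G(\ell(t))-\frac1t.$$

*Proof.* Let $O_s$ be the collection of separate observations $X_j+Z_j/\sqrt s$, with independent standard Gaussian $Z_j$. Their sum has the same joint law with $(S,W)$ as $Y_{J/s}$. Define
$$x(s)=\exp\big(\tfrac2nI(X_1;\sqrt sX_1+Z_1|W)\big).$$
Given $W$, the users are independent and each source has variance $\sigma^2$. Maximum entropy therefore gives
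$$\tfrac1n\operatorname{mmse}(V|W,O_s)=\tfrac1n\operatorname{mmse}(S_1|W,O_s)\ge\sigma^2/x(s).\tag{14}$$

*Step 1: balance at the noisier receiver.* The function $\chi(s)=\exp\big(\frac2nI(V;\sqrt sV+Z'|O_t)\big)$ is concave by Lemma 6, so $1=\chi(0)\le\chi(m)-m\chi'(m)$. The I-MMSE identity [15] gives $\chi'(m)=\chi(m)\operatorname{mmse}(V|W,O_t)/n$.

Moreover, $I(W;O_t)=I(W;V)-I(W;V|O_t)$ and $e^{2I(W;V)/n}=L/\sigma^2$. Combining these facts with (14) gives
$$e^{2I(W;Y_{J/t})/n}\le e^{2I(W;O_t)/n}\le\frac L{\sigma^2}\Big(1-\frac{m\sigma^2}{x(t)}\Big)=\frac{Lx(t)-J\rho}{\sigma^2x(t)}.$$
This is a form of Oohama's inequality [16].

The entropy power inequality gives $\mathsf N(Y_{J/t})\ge\zeta A-1+J/t$. Substitute both bounds into (5) with $\tau=J/t$, and use $L+(J-1)\sigma^2=J$. The result is
$$J(P+1/t)\ge(\zeta A-1+J/t)\,G(x(t)).\tag{15}$$
Taking $t=1$ proves the first assertion.

*Step 2: bounding $x(t)$.* The observation $O_J$ is at least as informative as $Y$. By (14) and Lemma 2,
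$$\frac{\sigma^2}{x(J)}\le\tfrac1n\operatorname{mmse}(V|W,Y)\le\frac1{1/D_++m}.$$
Hence $x(J)\ge\ell(J)$.

Next, let $O=(S_2,\dots,S_J,W)$. The chain rule gives $I(S;Y)=I(O;Y)+\frac n2\log x(1)$. For a source covariance $M$, the determinant of $\operatorname{Cov}_M(O)$ is a constant times
$$\det M\cdot\big(M^{-1}+\tfrac mJ\mathbf 1\mathbf 1^T\big)_{11}.$$
The last factor equals $1/\sigma^2$ for $M=\Sigma$ and $\ell(1)/\sigma^2$ for $M=K$. Lemma 2 gives $e^{2I(O;Y)/n}\ge A/\ell(1)$. Hence $x(1)\le\zeta\ell(1)$.

The function $x$ is concave by Lemma 6, and $t\le1<J$. So
$$x(t)\le\frac{(J-t)x(1)-(1-t)x(J)}{J-1}\le\ell(t)+2\ell(1)(\zeta-1).$$

*Step 3: removing $\zeta$.* By the stated properties of $G$, and since $J/t\le A$, the right side of (15) is at least
$$(A-1+J/t)\,G(\ell(t))+(\zeta-1)A\Big[\frac1L-4\ell(1)|G'(\ell(t))|\Big].$$
The bracket is nonnegative by (13). ∎

### 5.3 The bound matches the scheme

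Given $D_+,D_-$, put
$$\beta=\frac1{D_-}-\frac1{\sigma^2},\qquad b=\frac1J\Big(\frac1{D_+}-\frac1{D_-}+m\Big).$$
Then $\ell(s)=1+\sigma^2(\beta+sb)$.

Suppose that $\beta,b>0$, and let $a=\sqrt b$. The left side of (4) equals $A$, and it exceeds the right side at $\alpha=a$. So (4) has a unique solution $\alpha>a$. By Lemma 3, the resulting scheme achieves distortion $(D_++(J-1)D_-)/J$ with power $\alpha^2+(\alpha-a)^2/\beta$.

Set
$$t_*=\frac\beta{a(\alpha-a)},\qquad y=\beta+t_*a^2=\frac{\alpha\beta}{\alpha-a}.$$
Then $(\alpha-a)^2/\beta+1/t_*=\alpha^2/y$. It follows that
$$A-1+J/t_*=J\alpha^2(L+1/y),\qquad G(\ell(t_*))=\frac{1+y}{1+Ly}.$$
Consequently,
$$\alpha^2+(\alpha-a)^2/\beta=Q(t_*).\tag{16}$$

So whenever $t_*\le1$ satisfies (13), no code with error eigenvalues $D_\pm$ uses less power than this scheme. It remains to show that good codes at high power meet these conditions.

### 5.4 Proof of Theorem 3

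Parametrize the pairs with average distortion $D$ by
$$D_-=D(1-\delta D),\qquad D_+=D\big(1+(J-1)\delta D\big),$$
and put $\delta_0=\rho/(JL)$.

**An expansion.** Consider any sequence along which
$$D\to0,\qquad\delta D\to0,\qquad t\to0,\qquad D^{J-2}/t\to0.\tag{17}$$
Then
$$b=m/J-\delta(1+o(1)),\qquad\ell(t)=\sigma^2\big(1/D+\delta+o(1+|\delta|)\big),$$
$$\log A=\log\big(L\sigma^{2J-2}D^{-J}\big)+\tfrac12J(J-1)\delta^2D^2(1+o(1)).$$
We have $\ell(1)\sim\ell(t)\sim\sigma^2/D$ and $1/(tA)=o(D^2)$. In particular, (13) holds eventually. Since $(\log G)'(x)\sim-(J-1)\rho\sigma^2/(Lx^2)$ as $x\to\infty$,
$$\log Q(t)=C(D)+\tfrac12J(J-1)D^2\big[(\delta-\delta_0)^2+o(1+\delta^2)\big].\tag{18}$$
Here $C(D)$ does not depend on $\delta$ or $t$, and $e^{C(D)}\sim\sigma^{2J-2}D^{-J}/J$.

**Schemes near $\delta_0$.** Suppose that $D\to0$ and $\delta\to\delta_0$. Then
$$b\to\frac\rho L\Big(\frac1{\sigma^2}-\frac1J\Big)>0,\qquad\beta\sim\frac1D,$$
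so the scheme of Section 5.3 exists eventually. Equation (4) gives $\alpha\asymp D^{-J/2}$, and hence $t_*\asymp D^{J/2-1}$. Because $J\ge3$, the choice $t=t_*$ satisfies (17).

In particular, the scheme with $\delta=\delta_0$ has a power $P_{\rm ref}(D)$ satisfying
$$\log P_{\rm ref}(D)=C(D)+o(D^2).\tag{19}$$

**Conclusion.** Let $D_{\rm hyb}(P)$ be the right side of (3). It is achievable by Lemma 3, and the reference schemes show that it tends to zero as $P\to\infty$.

Suppose the theorem fails. Then there are symmetric codes with power at most $P\to\infty$ and distortion $D<D_{\rm hyb}(P)$. Thus $D\to0$ and $P<P_{\rm ref}(D)$.

The inequality $J(P+1)\ge A/L$, together with (19), gives
$$\big(1+(J-1)\delta D\big)(1-\delta D)^{J-1}\ge1-o(1).$$
The left side is strictly log-concave in $\delta D$, with maximum $1$ at zero. Hence $\delta D\to0$.

Now apply Proposition 7 with $t=\sqrt D$, which satisfies (17). It gives $Q(t)\le P<P_{\rm ref}(D)$. By (18) and (19), $(\delta-\delta_0)^2\le o(1+\delta^2)$, so $\delta\to\delta_0$.

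Eventually, then, the scheme of Section 5.3 exists for the code's own $D_\pm$, and Proposition 7 applies at its $t_*$. By (16), this scheme has power $Q(t_*)\le P$ and distortion $D$. This contradicts $D<D_{\rm hyb}(P)$. ∎

## 6. What remains open

We have not determined $D_2^*(P)$ for $P_{\rm lo}<P<P_{\rm hi}$. In that interval (1) is proved only as a lower bound, because conditions (c) and (d) fail at the matrix that minimizes the converse. The full distortion region, including general unequal powers, also remains open. The threshold $P_0$ in Theorem 3 is not made explicit.

## References

1. A. Lapidoth and S. Tinguely, "Sending a bivariate Gaussian over a Gaussian MAC," *IEEE Trans. Inf. Theory* 56, 2010. arXiv:0901.3314.
2. E. Sula, M. Gastpar and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," arXiv:1811.09525.
3. A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory* 35, 1989.
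4. Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory* 60, 2014.
5. P. Minero, S. H. Lim and Y.-H. Kim, "A unified approach to hybrid coding," *IEEE Trans. Inf. Theory* 61, 2015.
6. A. Lapidoth and M. Wigger, "A necessary condition for the transmissibility of correlated sources over a MAC," *Proc. ISIT*, 2016.
7. A. Lapidoth, S. Saeedi Bidokhti and M. Wigger, "Dependence balance in multiple access channels with correlated sources," *Proc. ISIT*, 2017.
8. L. Yu, H. Li and C. W. Chen, "Distortion bounds for transmitting correlated sources with common part over MAC," arXiv:1607.01345.
9. B. Güler, D. Gündüz and A. Yener, "Lossy coding of correlated sources over a multiple access channel: Necessary conditions and separation results," arXiv:1612.05225.
10. C. Tian, J. Chen, S. Diggavi and S. Shamai, "Matched multiuser Gaussian source-channel communications via uncoded schemes," arXiv:1502.05428.
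11. L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.* 59, 1980.
12. A. B. Wagner, S. Tavildar and P. Viswanath, "Rate region of the quadratic Gaussian two-encoder source-coding problem," *IEEE Trans. Inf. Theory* 54, 2008.
13. C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory* 64, 2018.
14. M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory* 31, 1985.
15. D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory* 51, 2005.
16. Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory* 51, 2005.
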